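\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the Bishop-Phelps-Bollob\'as theorem on $L_1(\mu)$]{A short proof of the Bishop-Phelps-Bollob\'as theorem for operators on $\boldsymbol{L_1(\mu)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B04, 47B65}
\keywords{Norm-attaining operators, Bishop-Phelps-Bollob\'as property, modulus of an operator.}

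\begin{abstract}
Choi, Kim, Lee and Mart\'{\i}n proved that the pair $(L_1(\mu),L_1(\nu))$ has the Bishop-Phelps-Bollob\'as property for arbitrary measures. We give a short elementary proof, in which the operator is replaced, over a single level set, by a positive integral-preserving operator that dominates it. This yields $\eta(\eps)=\eps^2/2$ for real scalars, which is optimal, and $\eta(\eps)=\eps^3/4$ for complex scalars, which is of optimal order. We also give a short proof of their companion theorem for $(L_1(\mu),L_\infty(\nu))$.
\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps \cite{BP} proved that the norm-attaining functionals are dense in the dual of any Banach space. Bollob\'as \cite{Bol} then showed that a point where the functional is almost norming can be approximated along with the functional. We quote the sharp form of his result \cite[Corollary~2.4]{CKMMR}. Throughout, the scalar field $\K$ is $\R$ or $\C$, the closed unit ball and the unit sphere of a Banach space $X$ are $B_X$ and $S_X$, and $\mathcal{L}(X,Y)$ is the space of bounded linear operators from $X$ to $Y$.

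\begin{theorem}[Bishop-Phelps-Bollob\'as]\label{thm:BPB}
Let $0<\eps<1$, $x\in B_X$ and $x^*\in B_{X^*}$, and suppose that $\re x^*(x)>1-\eps^2/2$. Then some $y\in S_X$ and $y^*\in S_{X^*}$ satisfy $y^*(y)=1$, $\|y-x\|<\eps$ and $\|y^*-x^*\|<\eps$.
\end{theorem}

The operator version of this statement was formulated by Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM}.

\begin{definition}
A pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (\emph{BPBp}) with the function $\eta:(0,1)\longrightarrow(0,\infty)$ if the following holds. Whenever $0<\eps<1$, $T\in S_{\mathcal{L}(X,Y)}$ and $f\in S_X$ satisfy $\|Tf\|>1-\eta(\eps)$, one can find $S\in\mathcal{L}(X,Y)$ and $g\in S_X$ with
\[
\|S\|=\|Sg\|=1,\qquad \|g-f\|<\eps,\qquad \|S-T\|<\eps .
\]
\end{definition}

Iwanik \cite{Iwa} proved that the norm-attaining operators between two $L_1$-spaces are dense. The main theorem of Choi, Kim, Lee and Mart\'{\i}n \cite[Theorem~3.1]{CKLM} strengthens this: $(L_1(\mu),L_1(\nu))$ has the BPBp, with a function $\eta$ independent of the measures. Their proof passes to compact spaces by Kakutani's theorem, represents $T$ by a measure on the product space, and approximates $f$ by a simple function. It then perturbs the representing measure twice, first to normalize its marginal and then to correct its phase. The resulting $\eta$ is of order $\eps^{36}$. The same scheme is used in \cite{KLM} for the numerical radius, and a refinement of the theorem is deduced from that work in \cite[Section~2]{KLMR}.

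Section~\ref{sec:L1} contains a direct proof. From \cite{CKLM} we keep the plan of restricting $f$ to a good set and changing $T$ only over that set. The difference is that we begin by dominating $T$ by a positive operator $Q$ which preserves integrals. Such an operator attains its norm at every nonnegative unit vector, and the Cauchy-Schwarz inequality shows that it is close to $T$ wherever $T$ almost preserves integrals. One level set and one perturbation are then enough. No reduction of the measures and no representation of operators is needed, and the exponents obtained are the best possible.

For the range $L_\infty(\nu)$, density theorems are due to Finet and Pay\'a \cite{FP} and to Pay\'a and Saleh \cite{PS}. The BPBp of $(L_1(\mu),L_\infty[0,1])$ for $\sigma$-finite $\mu$ was proved in \cite{ACGM}. It was extended to arbitrary $\mu$ and localizable $\nu$ in \cite[Theorem~4.1]{CKLM}, with $\eta(\eps)=(\eps/10)^8$, by means of Maharam's decomposition and martingale convergence. Recently Amrutam, Dey, Liu and Monika \cite{ADLM} obtained $\eta(\eps)=\eps^2/2$ for all pairs $(X,C(L))$ with $L$ compact and extremally disconnected, which includes that theorem. They use a separable reduction, Gleason's theorem and the injectivity of $C(L)$. In Section~\ref{sec:Linfty} we reach the same constant for $X=L_1(\mu)$ and the range $L_\infty(\nu)$ by an explicit formula for the kernel of $S$. There we claim only the proof as new. The further results of \cite{CKLM} on special classes of operators into $C(K)$ are not discussed here.

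\section{Preliminaries}

Let $(\Omega,\Sigma,\mu)$ and $(\Omega',\Sigma',\nu)$ be arbitrary measure spaces. For $A\in\Sigma$, we regard $L_1(A)$ as the subspace of those functions in $L_1(\mu)$ which vanish off $A$. If $f\in L_1(\mu)$, the set $\Omega_0=\{f\neq0\}$ is $\sigma$-finite, so $L_1(\Omega_0)^*=L_\infty(\Omega_0)$.

Since the integrable simple functions are dense in $L_1(\mu)$, the triangle inequality shows that every bounded operator $R$ on $L_1(\mu)$ satisfies
\begin{equation}\label{eq:norm}
\|R\|\leq c\quad\text{as soon as}\quad \|R\chi_E\|\leq c\,\mu(E)\ \text{ whenever }\mu(E)<\infty .
\end{equation}

\section{The BPBp of the pair $(L_1(\mu),L_1(\nu))$}\label{sec:L1}

Here is the theorem of Choi, Kim, Lee and Mart\'{\i}n, with the constants that our argument provides.

\begin{theorem}\label{thm:L1}
For all measures $\mu$ and $\nu$, the pair $(L_1(\mu),L_1(\nu))$ has the BPBp with
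\[
\eta(\eps)=\eps^2/2\quad\text{if }\K=\R,\qquad\qquad \eta(\eps)=\eps^3/4\quad\text{if }\K=\C.
\]
\end{theorem}

One lemma is needed. It combines the classical construction of the modulus of an operator (see Chacon and Krengel \cite{ChKr}) with the familiar device of making a substochastic operator stochastic by adding a rank-one term. We include the full proof.

\begin{lemma}\label{lem:Q}
Let $T\in\mathcal{L}(L_1(\mu),L_1(\nu))$ have norm one. Then there is $Q\in\mathcal{L}(L_1(\mu),L_1(\nu))$ with $\|Q\|\leq1$ such that, for every nonnegative $u\in L_1(\mu)$,
\[
|Tu|\leq Qu\qquad\text{and}\qquad\int Qu\,d\nu=\int u\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\mu(E)<\infty$. For a finite measurable partition $\pi$ of $E$, put $v_\pi=\sum_{F\in\pi}|T\chi_F|$. Then $|T\chi_E|\leq v_\pi$ and $\|v_\pi\|\leq\mu(E)$. If $\pi'$ refines $\pi$, then $v_\pi\leq v_{\pi'}$, and so $\|v_{\pi'}-v_\pi\|=\|v_{\pi'}\|-\|v_\pi\|$. As the norms increase and are bounded, the net $(v_\pi)$ is Cauchy in $L_1(\nu)$. Call its limit $p(E)$. For disjoint $E_1$ and $E_2$, passing to the limit along the partitions that refine $\{E_1,E_2\}$ gives $p(E_1\cup E_2)=p(E_1)+p(E_2)$.

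Fix a nonnegative $v\in S_{L_1(\nu)}$ and set
\[
Q\chi_E=p(E)+\Bigl(\mu(E)-\int p(E)\,d\nu\Bigr)v .
\]
This expression is additive in $E$, it dominates $|T\chi_E|$, and its integral is $\mu(E)$. Hence $Q$ extends linearly to a contraction on the integrable simple functions, and then to $L_1(\mu)$. The two required properties hold for nonnegative simple functions, and they pass to limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Let $0<\eps<1$, $\|T\|=\|f\|=1$ and $\|Tf\|>1-\eta(\eps)$. Multiplication by a measurable function of modulus one is a surjective isometry of an $L_1$-space. Composing $T$ with such an isometry on each side, we may assume that $f\geq0$ and $Tf\geq0$. Take $Q$ from Lemma~\ref{lem:Q}, and choose $\delta$ with
\[
\frac{2(1-\|Tf\|)}{\eps}<\delta<\frac{2\eta(\eps)}{\eps}.
\]
Thus $\delta<\eps$ in the real case, and $\sqrt{2\delta}<\eps$ in the complex case.

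Let $\Omega_0=\{f>0\}$. The functional $u\longmapsto\int Tu\,d\nu$ on $L_1(\Omega_0)$ is given by a function $\varphi$ with $|\varphi|\leq1$. Put $w=1-\re\varphi\geq0$, so that
\begin{equation}\label{eq:w}
\int(Qu-\re Tu)\,d\nu=\int_{\Omega_0}uw\,d\mu\qquad\bigl(0\leq u\in L_1(\Omega_0)\bigr).
\end{equation}
Let $A=\{x\in\Omega_0: w(x)\leq\delta\}$. Taking $u=f$ in \eqref{eq:w} and using Chebyshev's inequality, we get
\[
t:=\int_{\Omega\setminus A}f\,d\mu\leq\frac1\delta\int_{\Omega_0}fw\,d\mu=\frac{1-\|Tf\|}{\delta}<\frac\eps2 .
\]
Define
\[
g=\frac{\chi_Af}{1-t},\qquad Su=Q(\chi_Au)+T(\chi_{\Omega\setminus A}u)\quad\bigl(u\in L_1(\mu)\bigr).
\]
Then $\|g\|=1$ and $\|g-f\|=2t<\eps$. Moreover, $\|Su\|\leq\|\chi_Au\|+\|\chi_{\Omega\setminus A}u\|=\|u\|$ for all $u$, and $\|Sg\|=\int Qg\,d\nu=1$.

It remains to estimate $S-T$. Let $\mu(E)<\infty$ and $u=\chi_{E\cap A}$, so that $(S-T)\chi_E=Qu-Tu$. In the real case $Qu-Tu\geq0$, and \eqref{eq:w} gives $\|Qu-Tu\|\leq\delta\mu(E)$. In the complex case, $|Tu|\leq Qu$ implies
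\[
|Qu-Tu|^2=(Qu)^2-2\,Qu\,\re Tu+|Tu|^2\leq2\,Qu\,(Qu-\re Tu).
\]
Hence, by the Cauchy-Schwarz inequality and \eqref{eq:w},
\[
\|Qu-Tu\|\leq\Bigl(2\int Qu\,d\nu\Bigr)^{1/2}\Bigl(\int_{\Omega_0}uw\,d\mu\Bigr)^{1/2}\leq\sqrt{2\delta}\,\mu(E).
\]
In both cases \eqref{eq:norm} yields $\|S-T\|<\eps$.
\end{proof}

The next example, which is not used in the proofs, shows that the different exponents in the real and complex cases are unavoidable. Part (a) is the known example for functionals; see \cite[Example~4.5]{CKMMR}.

\begin{example}
Let $f=(1-\eps/2,\eps/2)\in\ell_1^2$. Any unit vector $g=(g_1,g_2)$ with $\|g-f\|<\eps$ has both coordinates nonzero.

(a) Define $T:\ell_1^2\longrightarrow\K$ by $Te_1=1$ and $Te_2=1-\eps$, so that $Tf=1-\eps^2/2$. If $\|S\|=|Sg|=1$ with $g$ as above, then $|Se_2|=1$, and so $\|S-T\|\geq\eps$. Hence $\eps^2/2$ cannot be increased in Theorem~\ref{thm:L1}.

(b) Let $\K=\C$, $\eps<1/3$ and $\alpha=\arcsin(2\eps)<\pi/4$. Define a norm-one operator $T:\ell_1^2\longrightarrow\ell_1^2$ by
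\[
Te_1=\tfrac12(1,1),\qquad Te_2=\tfrac12\bigl(e^{2i\alpha},e^{-2i\alpha}\bigr).
\]
Then $\|Tf\|\geq1-\frac\eps2(1-\cos2\alpha)=1-4\eps^3$. Suppose that $\|S-T\|<\eps$, and write $Se_1=(a_1,a_2)$ and $Se_2=(b_1,b_2)$. Each entry of $S$ is nonzero, and its argument differs by less than $\alpha$ from that of the corresponding entry of $T$. So $b_1/a_1$ lies in the open upper half-plane and $b_2/a_2$ in the open lower one. If $\|S\|=\|Sg\|=1$ with $g$ as above, equality in the triangle inequality would make both quotients positive multiples of $g_1/g_2$, which is impossible. Hence $\eps^3/4$ cannot be replaced in Theorem~\ref{thm:L1} by anything larger than $4\eps^3$.
\end{example}

\section{The BPBp of the pair $(L_1(\mu),L_\infty(\nu))$}\label{sec:Linfty}

A measure is \emph{semi-finite} if every set of positive measure contains a set of finite positive measure. Localizable measures are semi-finite by definition \cite[\S211]{Fre}, so the following statement contains \cite[Theorem~4.1]{CKLM}.

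\begin{theorem}\label{thm:Linfty}
For every measure $\mu$ and every semi-finite measure $\nu$, the real or complex pair $(L_1(\mu),L_\infty(\nu))$ has the BPBp with $\eta(\eps)=\eps^2/2$.
\end{theorem}

As in \cite{ACGM,CKLM}, we work with kernels. For $\sigma$-finite measures, every operator $T:L_1(\mu)\longrightarrow L_\infty(\nu)$ with $\|T\|\leq1$ has the form
\[
Tu(y)=\int h(x,y)u(x)\,d\mu(x)\qquad\text{for almost every }y,
\]
where $h$ is measurable for the product $\sigma$-algebra and $|h|\leq1$. This is the dual form of the standard identity $L_1(\mu)\widehat\otimes_\pi L_1(\nu)=L_1(\mu\otimes\nu)$; see \cite{DF}. We write $h_y=h(\cdot,y)$.

The idea of applying Theorem~\ref{thm:BPB} at one well-chosen point of the range appears in \cite{ACK,ADLM}. Our point comes from the following standard fact, which says that $y\longmapsto h_y$ has nonempty essential range.

\begin{lemma}\label{lem:point}
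Let $(\Omega_0,m)$ and $(B,\nu)$ be finite measure spaces with $\nu(B)>0$, and let $h$ be bounded and measurable for the product $\sigma$-algebra on $\Omega_0\times B$. Then there is $y_0\in B$ such that the set
\[
U(y_0,r)=\bigl\{y\in B:\|h_y-h_{y_0}\|_{L_1(m)}<r\bigr\}
\]
has positive measure for every $r>0$.
\end{lemma}

\begin{proof}
These sets are measurable by Fubini's theorem. The function $h$ is measurable for the $\sigma$-algebra generated by some countable family of rectangles. So all the $h_y$ are measurable for one countably generated $\sigma$-algebra, and they lie in a separable subspace of $L_1(m)$. The sets $U(y,r)$ are therefore the open balls of a separable pseudometric on $B$. If every point were the centre of a null ball, countably many null balls would cover $B$, contrary to $\nu(B)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Linfty}]
Let $0<\eps<1$, $\|T\|=\|f\|=1$ and $\|Tf\|>1-\eps^2/2$. Put $\Omega_0=\{f\neq0\}$, and choose a set $B$ with $0<\nu(B)<\infty$ on which $|Tf|>1-\eps^2/2$. Let $h$, with $|h|\leq1$, be the kernel on $\Omega_0\times B$ of the operator $u\longmapsto(Tu)|_B$ defined on $L_1(\Omega_0)$. After removing a null set from $B$, we have $|\int_{\Omega_0}h_yf\,d\mu|>1-\eps^2/2$ for all $y\in B$.

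Take $y_0$ from Lemma~\ref{lem:point}, with $dm=|f|\,d\mu$. Apply Theorem~\ref{thm:BPB} in $L_1(\Omega_0)$ to $f$ and a suitable unimodular scalar multiple of $h_{y_0}$. This gives $g\in S_{L_1(\Omega_0)}$ and a measurable function $\psi$ on $\Omega_0$ with $|\psi|\leq1$ such that
\[
\Bigl|\int_{\Omega_0}\psi g\,d\mu\Bigr|=1,\qquad\|g-f\|<\eps,\qquad\|\psi-h_{y_0}\|_\infty<\eps .
\]
Let $\rho(z)=z/\max\{1,|z|\}$ be the nearest-point map of $\K$ onto its closed unit ball, and define
\[
k(x,y)=\rho\bigl(h(x,y)-h(x,y_0)+\psi(x)\bigr).
\]
Since $\rho$ is $1$-Lipschitz and fixes the values of $h$ and $\psi$, for every $y\in B$ we have
\begin{equation}\label{eq:k}
|k_y|\leq1,\qquad|k_y-h_y|\leq|\psi-h_{y_0}|,\qquad|k_y-\psi|\leq|h_y-h_{y_0}| .
\end{equation}
For $u\in L_1(\mu)$, let $Su=Tu$ outside $B$, and
\[
Su(y)=\int_{\Omega_0}k_yu\,d\mu+T(\chi_{\Omega\setminus\Omega_0}u)(y)\qquad(y\in B).
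\]
The first two inequalities in \eqref{eq:k} give $\|S\|\leq1$ and $\|S-T\|<\eps$. For $n\in\mathbb{N}$ and $r>0$, the third one and the bound $|g|\leq n|f|+(|g|-n|f|)^+$ show that, for almost every $y\in U(y_0,r)$,
\[
|Sg(y)|\geq1-\int_{\Omega_0}|h_y-h_{y_0}|\,|g|\,d\mu\geq1-nr-2\int_{\Omega_0}\bigl(|g|-n|f|\bigr)^+d\mu .
\]
As $U(y_0,r)$ has positive measure, the right-hand side is a lower bound for $\|Sg\|$. Let $r\to0$ and then $n\to\infty$. The last integral tends to zero by dominated convergence, so $\|Sg\|=\|S\|=1$.
\end{proof}

\end{document}
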